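\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremX}{Theorem}
\renewcommand{\thetheoremX}{\Alph{theoremX}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ep}{end}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\relHor}{\mathcal{R}^{\mathrm{Hor}}}

\begin{document}

\title{Horizontal Immersions in Fat Distributions of Arbitrary Degree and Corank}
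\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58A30, 58D10, 57R42, 58C15}
\keywords{Horizontal immersions, fat distributions, quaternionic contact structures, ampleness, $h$-principle}

\begin{abstract}
We prove the $C^0$-dense parametric $h$-principle for regular horizontal immersions of a $k$-manifold into every corank-$2$ fat distribution of rank at least $4k$. This removes the degree $2$ hypothesis from a theorem of Bhowmick and Datta. The bound is sharp: in each smaller rank where formal solutions can exist, the $h$-principle fails for some fat distribution. We also treat fat distributions of any corank, and we remove the dimension restriction from the $h$-principle for quaternionic contact structures. These $h$-principles follow from an ampleness criterion valid for arbitrary distributions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

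Let $\D\subset TM$ be a distribution of corank $p\ge1$, with curvature form $\Omega:\Lambda^2\D\to TM/\D$, and let $\Sigma$ be a manifold of dimension $k\geq 1$. An immersion $\Sigma\to M$ is \emph{horizontal} if it is everywhere tangent to $\D$. Its tangent spaces are then isotropic for $\Omega$. One would like to know when the existence and classification of such immersions reduce to the study of bundle maps $T\Sigma\to\D$ with isotropic image, that is, when the $h$-principle holds.

The general theory is due to Gromov \cite{PDR,CC}; see \cite{Pansu} for an exposition. It concerns \emph{$\Omega$-regular} immersions, along which the linearized horizontality equation can be solved algebraically. These can exist only if $\rk\D\ge k(p+1)$, and they satisfy the $h$-principle when $\Sigma$ is open. For closed $\Sigma$, Gromov assumes \emph{overregularity}: the tangent spaces should lie in regular isotropic subspaces of dimension $k+1$. As recalled in \cite{BD}, he conjectured that regularity is enough once $\rk\D>k(p+1)$.

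A natural class in which to study the question is that of \emph{fat} distributions, those for which $\alpha\circ\Omega$ is symplectic for every nonzero $\alpha\in(TM/\D)^*$. In corank $1$ these are the contact structures, and the $h$-principle holds up to the Legendrian dimension \cite{PDR,Duchamp}. In corank $2$, the components of $\Omega$ are related by $\omega^2=\omega^1(\cdot,A\,\cdot)$, and Bhowmick and Datta \cite{BD} call the degree of the minimal polynomial of $A$ the \emph{degree} of $\D$. For degree $2$, they prove the $h$-principle when $\rk\D\ge4k$, and the existence of regular horizontal immersions when moreover $\rk\D\ge5k-3$. For quaternionic contact structures they prove the $h$-principle when $\rk\D\ge4k+4$; see also \cite{Thesis}. For $k=1$, much more general results, covering embeddings too, are due to Mart\'inez-Aguinaga and del Pino \cite{MP}. In the opposite direction, Fern\'andez, del Pino and Zhou \cite{FPZ} have found rigidity for prelegendrian embeddings in corank-$2$ fat distributions. Those submanifolds are not horizontal.

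In rank $8$ or more, having degree $2$ is a proper algebraic condition on the curvature, whereas fatness is an open one. Our first result dispenses with the degree altogether.

\begin{theoremX}[Theorems \ref{thm:fat} and \ref{thm:corank2}]\label{thm:A}
Let $\D$ be any fat distribution of corank $2$ on $M$. If $\rk\D\ge4k$, then $\Omega$-regular horizontal immersions $\Sigma\to M$ satisfy the $C^0$-dense parametric $h$-principle. If $\rk\D\ge5k-3$, then every continuous map $\Sigma\to M$ can be $C^0$-approximated by such immersions.
\end{theoremX}

Neither bound can be lowered. Recall that a fat distribution of corank at least $2$ has rank divisible by $4$ \cite{Montgomery}.

\begin{theoremX}[Theorem \ref{thm:counter} and Proposition \ref{prop:chern}]\label{thm:B}
Let $d$ be a positive multiple of $4$.
\begin{enumerate}
\item If $3k\le d<4k$, there is a corank-$2$ fat distribution on $\R^{d+2}$ which admits a formal $\Omega$-regular horizontal immersion of the torus $T^k$, but no genuine one of any closed $k$-manifold.
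\item If $d<5k-3$, some closed $k$-manifold has no $\Omega$-regular horizontal immersion into the standard holomorphic contact structure of real rank $d$.
\end{enumerate}
\end{theoremX}

For $d<3k$ there are no regular isotropic $k$-planes. Hence Theorems \ref{thm:A} and \ref{thm:B} determine all pairs $(k,d)$ for which the $h$-principle holds throughout the class of corank-$2$ fat distributions of rank $d$. The case $(k,d)=(5,16)$ shows that the conjecture quoted above fails without further hypotheses, even for fat distributions. Our examples are not generic, and we do not settle the conjecture for generic distributions.

In higher corank we obtain the following two results.

\begin{theoremX}[Theorem \ref{thm:fat}]\label{thm:C}
Let $\D$ be a fat distribution of corank $p$. If $\rk\D>p(2k-1)$, then $\Omega$-regular horizontal immersions $\Sigma\to M$ satisfy the $C^0$-dense parametric $h$-principle. If $\rk\D\ge p(2k-1)+k$, they are $C^0$-dense among continuous maps.
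\end{theoremX}

\begin{theoremX}[Theorem \ref{thm:quat}]\label{thm:D}
Horizontal immersions into a quaternionic contact structure $\D$ satisfy the $C^0$-dense parametric $h$-principle in all dimensions, including the critical case $\rk\D=4k$. If $\rk\D\ge5k-3$, they are $C^0$-dense among continuous maps.
\end{theoremX}

The first bound in Theorem \ref{thm:C} is the Legendrian bound for $p=1$ and the sharp bound of Theorem \ref{thm:A} for $p=2$. We do not claim that it is sharp for $p\ge3$.

The proofs in \cite{CC,BD} extend a formal solution to a manifold of higher dimension. We work on $\Sigma$ itself, and show that the sheaf of solutions is flexible whenever the curvature satisfies a pointwise condition which we call \emph{$k$-ampleness} (Theorem \ref{thm:ample}). The condition is modelled on ampleness in Gromov's convex integration \cite[\S2.4]{PDR}, although the relation considered here is not open. The main step is a weighted rescaling along a hypersurface of $\Sigma$. In the limit, every family of horizontal curves parametrized by the hypersurface gives a horizontal map, so that we can insert loops. The use of loops to make room for a deformation goes back to the theory of regular curves \cite{Smale}. Related devices are Gromov's folded horizontal maps \cite[\S4]{CC} and the constructions for curves in \cite{MP}.

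Section \ref{sec:prelim} collects the results that we quote and derives a stability lemma from them. Section \ref{sec:ample} proves the ampleness criterion. Section \ref{sec:algebra} contains the linear algebra of fat distributions. In Section \ref{sec:applications} we prove the theorems above and give an application to symplectic geometry.

\section{Preliminaries of $h$-Principle}\label{sec:prelim}

The manifolds $\Sigma$ and $M$ are smooth and have no boundary. Throughout, $k=\dim\Sigma$, $d=\rk\D$, and $p$ is the corank of $\D$. A \emph{family} of smooth maps is continuous in its parameter for the $C^\infty$-topology. When a compact family is defined near a set, or satisfies an identity near a set, the neighborhood is understood to be independent of the parameter.

\subsection{Regular Horizontal Immersions}
Locally $\D=\ker\lambda$ for an $\R^p$-valued $1$-form $\lambda$, and then $\Omega=d\lambda|_\D$. For a subspace $V\subset\D_x$, let $V^\Omega$ be the kernel of
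\[
\D_x\to\hom(V,T_xM/\D_x),\qquad \xi\mapsto\Omega(\xi,\cdot)|_V .
\]
We call $V$ \emph{isotropic} if $V\subset V^\Omega$. We call it \emph{$\Omega$-regular}, or simply \emph{regular}, if the displayed map is onto; equivalently, $\codim V^\Omega=p\dim V$. Subspaces of regular subspaces are regular.

Let $\relHor\subset J^1(\Sigma,M)$ consist of the injective linear maps $T_\sigma\Sigma\to\D_x$ with regular isotropic image. Its continuous sections are called \emph{formal solutions}. Its solutions are the regular horizontal immersions, and we often just call them \emph{solutions}. The composition of a solution with a local diffeomorphism of the domain is a solution. In terms of $\lambda$, a horizontal immersion $f$ is regular precisely when
\begin{equation}\label{eqn:T}
T:T_{f(\sigma)}M\to\R^p\oplus\hom(T_\sigma\Sigma,\R^p),\qquad
\xi\mapsto\big(\lambda(\xi),\ d\lambda(\xi,df\,\cdot)\big)
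\end{equation}
is onto for every $\sigma$.

\subsection{Sheaf Technique}
Let $\Phi$ and $\Psi$ be the sheaves of solutions and of formal solutions on $\Sigma$. For an open set $\N\subset\Sigma\times M$, let $\Phi_\N$ and $\Psi_\N$ be the subsheaves in which the underlying map has its graph in $\N$.

\begin{defn}
The relation $\relHor$ satisfies the \emph{$C^0$-dense parametric $h$-principle} if $j^1:\Phi_\N(\Sigma)\to\Psi_\N(\Sigma)$ is a weak homotopy equivalence for every open $\N\subset\Sigma\times M$.
\end{defn}

Consider compact sets $C_0\subset C_1\subset\Sigma$, a family of sections of a sheaf near $C_1$ parametrized by a compact polyhedron, and a homotopy of its restriction near $C_0$. The sheaf is \emph{flexible} if such a homotopy always extends to a homotopy of the family near $C_1$. It is \emph{microflexible} if this is always possible on some initial time interval $[0,\varepsilon]$. Sheaves of continuous sections, such as $\Psi_\N$, are flexible. We use two theorems of Gromov.

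\begin{theorem}[{\cite[\S2.3.2]{PDR}, \cite[\S4.2]{CC}; see \cite[\S3]{BD} for details}]\label{thm:local}
For any distribution, $\Phi$ is microflexible and $j^1:\Phi\to\Psi$ is a weak homotopy equivalence on each stalk.
\end{theorem}

\begin{theorem}[{\cite[p.~77]{PDR}}]\label{thm:homomorphism}
If a morphism of flexible sheaves is a weak homotopy equivalence on each stalk, then it is a weak homotopy equivalence on sections over each open set.
\end{theorem}

The stalks of $\Phi_\N$ and $\Psi_\N$ at $\sigma$ are those of $\Phi$ and $\Psi$ for the target manifold $\{x\in M:(\sigma,x)\in\N\}$. To prove the $h$-principle, it is therefore enough to show that every $\Phi_\N$ is flexible.

\subsection{Analytic Technique}
We need the Nash--Moser theorem in Hamilton's form.

\begin{theorem}[{\cite[Theorem III.1.1.3]{Hamilton}}]\label{thm:hamilton}
Let $\mathcal P$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. If its derivative has a smooth tame family of right inverses, then $\mathcal P$ is locally surjective.
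\end{theorem}

It implies that solutions persist, in families and relative to the boundary, when the distribution is perturbed. The right inverse used in the proof is Gromov's.

\begin{lemma}\label{lemma:stability}
Let $X\subset\R^k$ be a compact domain with smooth boundary, let $O\subset\R^n$ be open, and let $B'$ be a closed subset of a compact metric space $B$. Let $\lambda_{b,\delta}$, for $b\in B$ and $|\delta|<\delta_0$, be $\R^p$-valued $1$-forms on $O$ whose coefficients form a family, in $b$, of smooth functions on $(-\delta_0,\delta_0)\times O$. Let $G_b:X\to O$ be a family of immersions such that:
\begin{enumerate}
\item $G_b^*\lambda_{b,0}=0$, and the map \eqref{eqn:T} of the pair $(G_b,\lambda_{b,0})$ is everywhere onto;
\item for all $\delta$, the form $G_b^*\lambda_{b,\delta}$ vanishes near $\partial X$, and it vanishes on all of $X$ if $b\in B'$.
\end{enumerate}
Then for every sufficiently small $\delta$ there is a family $h_b:X\to\R^n$, with $|h_b|<1$, such that $G_b+h_b$ is a regular horizontal immersion for $\ker\lambda_{b,\delta}$. Moreover, $h_b$ vanishes to infinite order on $\partial X$, and $h_b=0$ for $b\in B'$.
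\end{lemma}

\begin{proof}
The space of smooth functions on $X$ vanishing to infinite order on $\partial X$ is tame \cite[\S II.1.3]{Hamilton}. Let $\mathcal E$ be the space of families of such maps $h_b:X\to\R^n$ which are zero for $b\in B'$, with the norms $\sup_b\|h_b\|_{C^j}$. This space is again tame: in the definition of tameness, replace the Banach space by the Banach space of continuous maps from $B$ into it which vanish on $B'$. Define $\mathcal E'$ in the same way using $\R^p$-valued $1$-forms on $X$.

Write $\tilde G=G+h$. By (2), the formula
\[
\mathcal P(\delta,h)=\big(\delta,\ (\tilde G_b^*\lambda_{b,\delta})_{b\in B}\big)
\]
defines a map from a neighborhood of $0$ in $\R\times\mathcal E$ to $\R\times\mathcal E'$, and $\mathcal P(0,0)=(0,0)$. Take the neighborhood so small that $|h_b|<1$, each $\tilde G_b$ is an immersion, and the map $T$ of $(\tilde G_b,\lambda_{b,\delta})$ is onto. By Cartan's formula, the derivative of $\mathcal P$ is
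\[
(\dot\delta,\xi)\mapsto\Big(\dot\delta,\ \dot\delta\,\tilde G^*\partial_\delta\lambda+d\big(\lambda(\xi)\big)+d\lambda(\xi,d\tilde G\,\cdot)\Big).
\]
It has the right inverse
\[
(\dot\delta,\gamma)\mapsto\Big(\dot\delta,\ T^t(TT^t)^{-1}\big(0,\ \gamma-\dot\delta\,\tilde G^*\partial_\delta\lambda\big)\Big).
\]
This takes values in $\R\times\mathcal E$, because $\tilde G^*\partial_\delta\lambda\in\mathcal E'$ by (2) and $T^t(TT^t)^{-1}$ acts pointwise. Both $\mathcal P$ and the right inverse are nonlinear differential operators. Such operators are smooth and tame \cite[\S II.2.2]{Hamilton}, and the estimates are uniform in $b$ since $B$ is compact. By Theorem \ref{thm:hamilton}, $(\delta,0)$ is in the image of $\mathcal P$ for all small $\delta$.
\end{proof}

\section{The $h$-Principle for Ample Distributions}\label{sec:ample}

In this section $\D$ need not be fat. For a regular isotropic subspace $H\subset\D_x$, put
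\[
\Sing(H)=\big\{w\in H^\Omega\ :\ \Omega(w,\cdot):H^\Omega\to T_xM/\D_x\text{ is not onto}\big\}.
\]
This is a closed cone which contains $H$ and is invariant under translation by $H$. The kernel of $\Omega(w,\cdot)|_{H^\Omega}$ is $(H+\langle w\rangle)^\Omega$. Hence $w\in H^\Omega\setminus\Sing(H)$ if and only if $H+\langle w\rangle$ is regular, isotropic and of dimension $\dim H+1$.

\begin{defn}\label{defn:ample}
The distribution $\D$ is \emph{$k$-ample} if, for every $x\in M$ and every regular isotropic $H\subset\D_x$ of dimension $k-1$, each connected component of $H^\Omega\setminus\Sing(H)$ has convex hull $H^\Omega$. The set $H^\Omega\setminus\Sing(H)$ is allowed to be empty.
\end{defn}

\begin{theorem}\label{thm:ample}
If $\D$ is $k$-ample, then $\Phi_\N$ is flexible for every open $\N\subset\Sigma\times M$. Consequently, $\relHor$ satisfies the $C^0$-dense parametric $h$-principle.
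\end{theorem}

The proof rests on the next proposition. It deforms a solution on a thin collar so that the far end of the collar is sent to a position behind the near end. Fix a Riemannian metric on $M$.

\begin{prop}\label{prop:setback}
Suppose that $\D$ is $k$-ample. Let $N$ be a closed $(k-1)$-manifold, and let $f_a:N\times(-1,1)\to M$ be a family of solutions parametrized by a compact metric space $\A$. Then there are an integer $m\geq1$ and a family of smooth functions $e_{a,u}:N\to(-\infty,0]$, for $(a,u)\in\A\times[0,1]$, satisfying
\[
e_{a,0}=0,\qquad e_{a,1}\le-(m+1),
\]
with the following property. For every sufficiently small $\delta>0$ there is a family of solutions $g_{a,u}:N\times[0,m]\to M$ such that:
\begin{enumerate}
\item $g_{a,u}(y,s)=f_a(y,\delta s)$ if $u=0$ or $s$ is near $0$;
\item $g_{a,u}(y,s)=f_a\big(y,\delta(s+e_{a,u}(y))\big)$ if $s$ is near $m$;
\item the distance from $g_{a,u}(y,s)$ to $f_a(y,0)$ tends to $0$ uniformly as $\delta\to0$.
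\end{enumerate}
\end{prop}

We prove the proposition in \S\ref{sec:proofSetback}, and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:ample}]
Let $C_0\subset\Sigma$ be compact and let $\Lambda$ be a compact polyhedron. Let $f_{\nu,t}$, for $(\nu,t)\in\A=\Lambda\times[0,1]$, be a family in $\Phi_\N(U)$, where $U$ is an open neighborhood of $C_0$. It suffices to find a family $\tilde f_{\nu,t}\in\Phi_\N(U)$, with $\tilde f_{\nu,0}=f_{\nu,0}$, which equals $f_{\nu,t}$ near $C_0$ and equals $f_{\nu,0}$ outside a fixed compact subset of $U$.

\smallskip\noindent\textit{Setup.}
Choose a compact domain in $U$ with smooth boundary $N$ and with $C_0$ in its interior. Choose a collar $N\times(-1,1)\subset U\setminus C_0$ whose coordinate $s$ increases towards the inside of the domain. We shall interpolate between $f_{\nu,0}$ and $f_{\nu,t}$ in this collar. Apply Proposition \ref{prop:setback} to the family $f_a$, where $a=(\nu,t)$. Fix a small $\delta$, and rescale $s$ so that $\delta$ disappears from (1) and (2). Put $Z=N\times[-1,m+1]$.

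Let $\chi:[m,m+1]\to[0,1]$ be a smooth non-increasing function, equal to $1$ near $m$ and to $0$ near $m+1$. Define
\[
\psi_{a,u}(y,s)=\big(y,\ s+\chi(s)e_{a,u}(y)\big)\qquad\text{on }N\times[m,m+1].
\]
Since $\chi'e_{a,u}\ge0$, these maps are embeddings. Since $m+e_{a,1}\le-1$, the image of $\psi_{a,1}$ contains $Z$. So $\phi_a=\psi_{a,1}^{-1}|_Z$ is an embedding of $Z$ into itself, equal to the identity near $s=m+1$.

Next apply microflexibility of $\Phi$ to the pair $N\times\{-1,0\}\subset N\times[-1,0]$, with the whole of $\A$ as parameter space. We get $\varepsilon>0$ and a family of solutions $\mu_{\nu,t,\tau}$ on $N\times[-1,0]$, for $\tau\in[0,\varepsilon]$, such that
\[
\mu_{\nu,t,\tau}=f_{\nu,t}\ \text{ if $\tau=0$ or $s$ is near $-1$},\qquad
\mu_{\nu,t,\tau}=f_{\nu,\min(t+\tau,1)}\ \text{ if $s$ is near $0$}.
\]
Decrease $\varepsilon$ so that $1/\varepsilon$ is an integer, and put $t_i=i\varepsilon$.

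\smallskip\noindent\textit{One time step.}
For $t\in[t_i,t_{i+1}]$, write $a=(\nu,t)$ and $u=(t-t_i)/\varepsilon$. Define
\[
F^i_{\nu,t}=\begin{cases}
\mu_{\nu,t_i,t-t_i}&\text{on }N\times[-1,0],\\
g_{a,u}&\text{on }N\times[0,m],\\
f_a\circ\psi_{a,u}&\text{on }N\times[m,m+1].
\end{cases}
\]
By (1) and (2), the pieces fit together into a family of solutions on $Z$. It equals $f_{\nu,t_i}$ if $t=t_i$ or $s$ is near $-1$, and it equals $f_{\nu,t}$ near $s=m+1$. At the end of the step it contains a full copy of $f_{\nu,t_{i+1}}|_Z$:
\begin{equation}\label{eqn:copy}
F^i_{\nu,t_{i+1}}\circ\phi_{(\nu,t_{i+1})}=f_{\nu,t_{i+1}}|_Z .
\end{equation}

\smallskip\noindent\textit{Iteration.}
We carry out each step inside the copy left by the previous one. Put $\theta_{\nu,0}=\Id_Z$ and $\theta_{\nu,i+1}=\theta_{\nu,i}\circ\phi_{(\nu,t_{i+1})}$. Start from $\tilde f_{\nu,0}=f_{\nu,0}$. Suppose that $\tilde f_{\nu,t}$ is defined on $Z$ for $t\le t_i$, and that $\tilde f_{\nu,t_i}\circ\theta_{\nu,i}=f_{\nu,t_i}|_Z$. For $t\in[t_i,t_{i+1}]$, set
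\[
\tilde f_{\nu,t}=F^i_{\nu,t}\circ\theta_{\nu,i}^{-1}\ \text{ on }\theta_{\nu,i}(Z),\qquad
\tilde f_{\nu,t}=\tilde f_{\nu,t_i}\ \text{ on the rest of }Z.
\]
The properties of $F^i$ show that this continues the family of solutions, and \eqref{eqn:copy} gives the induction hypothesis for $i+1$. After $1/\varepsilon$ steps, we have a family on $Z$ which equals $f_{\nu,0}$ near $s=-1$ and $f_{\nu,t}$ near $s=m+1$. Extend it by $f_{\nu,0}$ on the outer side of $Z$ and by $f_{\nu,t}$ on the inner side.

Finally, the points $((y,0),f_a(y,0))$ form a compact subset of $\N$, and all the reparametrizations above preserve $y$. By (3), the graph of $\tilde f_{\nu,t}|_Z$ is as close to this compact set as we wish, provided that first $\delta$ and then $\varepsilon$ are chosen small. So the graph lies in $\N$.
\end{proof}

\subsection{Curves with Regular Velocity}
Let $W$ be a finite dimensional vector space and $Q=\R^p$. Given $\Omega:\Lambda^2W\to Q$, call a vector $\xi\in W$ \emph{$\Omega$-regular} if $\Omega(\xi,\cdot)$ is onto. For a path $w$ in $W$, put $\area_\Omega(w)=\frac12\int\Omega(w,w')\,ds$.

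\begin{lemma}\label{lemma:curves}
Let $v$ be an $\Omega_0$-regular vector, and suppose that its component $C$ in the set of $\Omega_0$-regular vectors has convex hull $W$. Then $\Omega_0$ has a neighborhood $\mathcal O$ in $\hom(\Lambda^2W,Q)$ with the following property. For every $\ell>0$ there are $\eta>0$, a smooth function $e:[0,1]\to(-\infty,0]$ with $e(0)=0$ and $e(1)\le-\ell$, and paths $w_{\Omega,u}:[0,1]\to W$, smooth in $(\Omega,u,s)\in\mathcal O\times[0,1]^2$, such that:
\begin{enumerate}
\item $w_{\Omega,u}'(s)$ is $\Omega$-regular for all $s$, and $\area_\Omega(w_{\Omega,u})=0$;
\item $w_{\Omega,u}(s)=sv$ if $u=0$ or $s\le\eta$;
\item $w_{\Omega,u}(s)=(s+e(u))v$ if $s\ge1-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $C$ is an open cone. By an \emph{arc} we mean a smooth path $w:[0,T]\to W$, for some $T>0$, with $w(0)=0$, with $w'\in C$, and with $w'=v$ near both ends. In a smooth family of arcs $T$ may vary. We concatenate families after making them stationary near the ends of their parameter intervals.

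An arc is \emph{straight} if $w'$ is always a positive multiple of $v$. The \emph{segment of length $T$} is the arc $s\mapsto sv$ on $[0,T]$. Two arcs can be concatenated after translating the second; we write $w*\tilde w$ for the result. An arc can also be dilated by a factor $r>0$, giving the arc $s\mapsto rw(s/r)$.

Let $\mathbb G=W\times Q$, with the group law
\[
(x,z)(x',z')=\big(x+x',\ z+z'+\tfrac12\Omega_0(x,x')\big).
\]
The map $\ep(w)=(w(T),\area_{\Omega_0}(w))$ takes concatenation to multiplication, and dilation to the automorphism $D_r(x,z)=(rx,r^2z)$.

We shall use one computation twice. Suppose that $w(s)=sv$ on an interval, and let $b$ be a smooth function of integral $1$ supported inside that interval. For $\xi\in W$, integration by parts gives
\begin{equation}\label{eqn:area}
\area_\Omega(w+b\,\xi)-\area_\Omega(w)=\tfrac12\int(b-sb')\,ds\ \Omega(\xi,v)=\Omega(\xi,v).
\end{equation}
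Fix a linear map $\kappa:Q\to W$ with $\Omega_0(\kappa q,v)=q$.

\smallskip\noindent\textit{Step 1: every endpoint occurs.}
This is a familiar controllability argument for nilpotent groups; compare \cite{HHL}. Let $S\subset\mathbb G$ be the set of values of $\ep$ on those arcs which can be joined to a segment by a smooth family of arcs. It is a semigroup invariant under all $D_r$. We claim that $S=\mathbb G$.

Given $c\in C$, consider an arc whose velocity follows a fixed path in $C$ from $v$ to $c$, stays at $c$ for a time $t$, and returns along the same path. It can be joined to a segment by retracting the path. Its terminal point in $W$ is $tc$ plus a constant. Hence the projection of $S$ to $W$ is a convex cone whose closure contains $C$. By hypothesis this cone is dense, and a dense convex subset of $W$ is all of $W$.

Given $x,x'\in W$, we can therefore choose $g,\bar g,h,\bar h\in S$ lying over $x,-x,x',-x'$. The elements $g\bar g$ and $h\bar h$ belong to the central subgroup $Q$. If $q$ is their sum, then
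\[
g^jh^j\bar g^j\bar h^j=\big(0,\ j^2\Omega_0(x,x')+jq\big)\in S\qquad\text{for all }j\ge1.
\]
So $S\cap Q$ is a convex cone whose closure contains every $\Omega_0(x,x')$. As $v$ is regular, these values exhaust $Q$. Thus $Q\subset S$, and the claim follows.

In particular, there is a smooth family of arcs $\alpha_\tau$, $\tau\in[0,1]$, such that $\alpha_0$ is a segment and $\ep(\alpha_1)=(-2v,0)$.

\smallskip\noindent\textit{Step 2: keeping the endpoint on a line.}
Let $\zeta:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ near $1$. Let $b$ have integral $1$ and support in $(0,\frac12)$. For $(x,z)\in\mathbb G$ near $(v,0)$, put
\[
\gamma_{x,z}(s)=sv+\zeta(s)(x-v)+b(s)\kappa q,\qquad s\in[0,1].
\]
By \eqref{eqn:area}, a unique $q$ gives this path the $\Omega_0$-area $z$. This $q$ is smooth in $(x,z)$ and vanishes on $\R v\times\{0\}$. So, for $(x,z)$ near $(v,0)$, the path $\gamma_{x,z}$ is an arc with $\ep(\gamma_{x,z})=(x,z)$, and it is straight when $(x,z)\in\R v\times\{0\}$.

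For large $R$, all the points $D_{1/R}(\ep(\alpha_\tau)^{-1})\cdot(v,0)$ are near $(v,0)$. Let $\gamma_\tau$ be the corresponding arc, dilated by $R$. Then
\[
\ep(\alpha_\tau*\gamma_\tau)=(Rv,0)\qquad\text{for all }\tau.
\]
The arcs $\gamma_0$ and $\gamma_1$ are straight, and $\gamma_1$ ends at $(R+2)v$.

Now perform three deformations in succession. First move from the segment of length $R$ to $\alpha_0*\gamma_0$, through straight arcs ending at $Rv$. Then follow $\alpha_\tau*\gamma_\tau$. Lastly, shorten $\gamma_1$ monotonically through straight arcs until it ends at $v$. After dilating everything by $1/R$, we have a smooth family of arcs $w_u$, $u\in[0,\frac12]$, which starts at the segment of length $1$ and satisfies
\[
\ep(w_u)=\big((1+e(u))v,\,0\big),\qquad e\le0,\qquad e(0)=0,\qquad 1+e(\tfrac12)=-1/R .
\]

\smallskip\noindent\textit{Step 3: varying $\Omega$, and dilating.}
All the $w_u$ equal $sv$ on a common initial interval. Take $\tilde b$ of integral $1$ supported inside that interval. For $\Omega$ near $\Omega_0$, put
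\[
w_{\Omega,u}=w_u+\tilde b\,\kappa q,\qquad\text{where $q$ solves }\ \Omega(\kappa q,v)=-\area_\Omega(w_u).
\]
The solution $q$ is smooth in $(\Omega,u)$, and it vanishes if $\Omega=\Omega_0$ or $u=0$. By \eqref{eqn:area} and compactness, (1) holds for all $u\in[0,\frac12]$ and all $\Omega$ in some neighborhood $\mathcal O$ of $\Omega_0$. Note that $\mathcal O$ has been chosen without reference to $\ell$.

For $u\in[\frac12,1]$, dilate $w_{\Omega,1/2}$ by a positive factor $r(u)$ which goes from $1$ to $R\ell$. This preserves (1). It extends $e$ by $e(u)=-1-r(u)/R$, so that $e(1)\le-\ell$. Finally, reparametrize all the paths by $[0,1]$, using a smooth family of diffeomorphisms which have derivative $1$ near both ends and start from the identity at $u=0$. This gives (2) and (3).
\end{proof}

\subsection{Proof of Proposition \ref{prop:setback}}\label{sec:proofSetback}
We first work near a given point $(a_0,y_0)\in\A\times N$, and globalize in the last step.

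\smallskip\noindent\textit{Step 1: adapted coordinates.}
Take coordinates $y\in\R^{k-1}$ near $y_0$. Identify a neighborhood of $f_{a_0}(y_0,0)$ with an open subset of $\R^{d+p}$ on which $\D=\ker\lambda$. The vectors $\partial_{y_j}f_a(y,0)$ span a regular isotropic subspace $H_{a,y}$, and
\[
\partial_sf_a(y,0)\in H_{a,y}^\Omega\setminus\Sing(H_{a,y}).
\]
Put $W=\R^{d-(p+1)(k-1)}$, and let $v$ be its first basis vector. By regularity, for $(a,y)$ near $(a_0,y_0)$ we can choose linear maps
\[
I_1:W\to\D,\qquad I_2:\hom(\R^{k-1},\R^p)\to\D,\qquad I_3:\R^p\to TM
\]
into the fibers at $f_a(y,0)$, forming a family in $a$ of smooth functions of $y$, such that
\[
H_{a,y}\oplus I_1W=H_{a,y}^\Omega,\qquad I_1v=\partial_sf_a,\qquad
\Omega(I_2P,\partial_{y_j}f_a)=-P(\partial_{y_j}),\qquad\lambda\circ I_3=\Id .
\]
Then $H_{a,y}$ and the images of $I_1,I_2,I_3$ give a direct sum decomposition of the tangent space. Write $w\in W$ as $sv+w^\perp$ with $w^\perp\perp v$, and define
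\[
\Theta_a(y,w,P,z)=f_a(y,s)+I_1w^\perp+I_2P+I_3z .
\]
This is a local diffeomorphism near the set $Y=\{w=0,\,P=0,\,z=0\}$. Write
\[
\Theta_a^*\lambda=L_1\,dy+L_2\,dw+L_3\,dP+L_4\,dz .
\]
Along $Y$, the coefficients $L_1,L_2,L_3$ vanish and $L_4=\Id$. In particular $\partial_yL_2$ and $\partial_yL_3$ vanish there. Evaluating $d\lambda$ on the pairs $(\partial_w,\partial_y)$ and $(\partial_P,\partial_y)$ then gives
\begin{equation}\label{eqn:jets}
\partial_wL_1=0,\qquad\partial_PL_1=-\Id\qquad\text{along }Y.
\end{equation}

\smallskip\noindent\textit{Step 2: rescaling.}
Put
\[
\Delta_\delta(y,w,P,z)=(y,\delta w,\delta^2P,\delta^2z),\qquad
\lambda_{a,\delta}=\delta^{-2}(\Theta_a\circ\Delta_\delta)^*\lambda .
\]
For small $\delta\ne0$, this form is defined on any prescribed bounded region in the variables $(w,P,z)$. Its coefficients are $\delta^{-2}L_1$, $\delta^{-1}L_2$, $L_3$ and $L_4$, composed with $\Delta_\delta$. By Taylor's formula and \eqref{eqn:jets}, it extends smoothly across $\delta=0$, continuously in $a$. The limit is
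\begin{equation}\label{eqn:limit}
\lambda_{a,0}=dz+\beta_{a,y}(w,dw)+\big(\Gamma_a(y,w,z)-P\big)\,dy .
\end{equation}
Here $\beta_{a,y}(w,\tilde w)=(\partial_wL_2\cdot w)\tilde w$ and $\Gamma_a=\partial_zL_1\cdot z+\frac12\partial^2_wL_1(w,w)$, with the derivatives taken along $Y$. The form
\[
\Omega_{a,y}(w,\tilde w):=\beta_{a,y}(w,\tilde w)-\beta_{a,y}(\tilde w,w)
\]
equals $\Omega(I_1w,I_1\tilde w)$. Thus $H_{a,y}^\Omega\setminus\Sing(H_{a,y})$ is the product of $H_{a,y}$ with the set of $\Omega_{a,y}$-regular vectors in $W$. Since $\D$ is $k$-ample, Lemma \ref{lemma:curves} applies to $\Omega_{a_0,y_0}$ and $v$.

On the subspace $\Pi=\{w\in\R v,\,P=0,\,z=0\}$ we have
\begin{equation}\label{eqn:Pi}
\Theta_a\circ\Delta_\delta(y,sv,0,0)=f_a(y,\delta s).
\end{equation}
So $\lambda_{a,\delta}$ pulls back to zero on $\Pi$ for $\delta\neq0$, and by continuity also for $\delta=0$. In particular,
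\begin{equation}\label{eqn:vanish}
\beta_{a,y}(v,v)=0,\qquad\Gamma_a(y,sv,0)=0 .
\end{equation}

\smallskip\noindent\textit{Step 3: solutions of the limit equation.}
Let $w(y,s)$ and $z(y,s)$ be any smooth functions such that $\partial_sw$ is $\Omega_{a,y}$-regular and $\partial_sz=-\beta_{a,y}(w,\partial_sw)$. Define
\begin{equation}\label{eqn:P}
P=\Gamma_a(y,w,z)+\partial_yz+\beta_{a,y}(w,\partial_yw),\qquad G(y,s)=(y,w,P,z).
\end{equation}
Then $G^*\lambda_{a,0}=0$ by \eqref{eqn:limit}, and $G$ is an immersion because $\partial_sw\ne0$.

We check that $G$ is regular. The map \eqref{eqn:T} has three components,
\[
\lambda_{a,0}(\xi),\qquad d\lambda_{a,0}(\xi,\partial_sG),\qquad d\lambda_{a,0}(\xi,\partial_yG).
\]
Vectors $\xi$ in the $z$-direction give all values of the first component. For $\xi=(0,\dot w,0,-\beta_{a,y}(w,\dot w))$, the first component vanishes and the second is $\Omega_{a,y}(\dot w,\partial_sw)$, which takes all values. For $\xi=(0,0,\dot P,0)$, the first two vanish and the third is $-\dot P$. So \eqref{eqn:T} is onto.

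\smallskip\noindent\textit{Step 4: globalization.}
By compactness, there are finitely many sets $\A_i\times N_i$, $i=1,\dots,m$, whose interiors cover $\A\times N$ and which have the following properties. The set $\A_i$ is compact, $N_i$ is a coordinate ball, Steps 1 and 2 apply on $\A_i\times N_i$, and there $\Omega_{a,y}$ stays in a neighborhood $\mathcal O_i$ given by Lemma \ref{lemma:curves}.

Choose functions $\rho_i:\A\times N\to[0,1]$, supported in the interior of $\A_i\times N_i$, such that the sets $\{\rho_i=1\}$ cover $\A\times N$. We take each $\rho_i$ to be the product of a continuous function of $a$ and a smooth function of $y$. Let $e_i$, $w^i$ and $\eta_i$ be given by Lemma \ref{lemma:curves} for $\mathcal O_i$ and $\ell=m+1$. Put
\[
c_0=0,\qquad c_i(a,u,y)=\sum_{j\le i}e_j\big(u\rho_j(a,y)\big),\qquad e_{a,u}(y)=c_m(a,u,y).
\]
All the summands are non-positive, and they vanish for $u=0$. For $u=1$, at least one of them is at most $-(m+1)$ at each point. So $e_{a,u}$ is as required.

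Fix $i$. We construct $g_{a,u}$ on $N\times[i-1,i]$ so that it equals
\begin{equation}\label{eqn:ends}
f_a\big(y,\delta(s+c_{i-1})\big)\ \text{ near }s=i-1,\qquad
f_a\big(y,\delta(s+c_i)\big)\ \text{ near }s=i .
\end{equation}
For $(a,y)\in\A_i\times N_i$ and $s\in[i-1,i]$, define
\[
w(y,s)=(i-1+c_{i-1})\,v+w^i_{\Omega_{a,y},\,u\rho_i(a,y)}(s-i+1),\qquad
z(y,s)=-\int_{i-1}^s\beta_{a,y}(w,\partial_sw).
\]
Let $G_{a,u}$ be the resulting map \eqref{eqn:P}.

We have $w=(s+c_{i-1})v$ for $s\le i-1+\eta_i$, and $w=(s+c_i)v$ for $s\ge i-\eta_i$. Moreover,
\[
\int_{i-1}^i\beta_{a,y}(w,\partial_sw)=\tfrac12\big[\beta_{a,y}(w,w)\big]_{i-1}^i+\area_{\Omega_{a,y}}\big(w(y,\cdot)\big)=0 .
\]
Indeed, the first term vanishes by \eqref{eqn:vanish}. The second vanishes by Lemma \ref{lemma:curves}(1), because translation by a multiple of $v$ does not change the area of a path with both ends on $\R v$. Using \eqref{eqn:vanish} again, we find that $z=0$, and hence $P=0$, on both end intervals. Likewise $w=(s+c_{i-1})v$, $z=0$ and $P=0$ for all $s$ whenever $u\rho_i(a,\cdot)$ vanishes near $y$.

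It follows that $G_{a,u}$ takes values in $\Pi$ outside a fixed compact subset of $N_i\times(i-1,i)$. It takes all its values in $\Pi$ when $(a,u)$ belongs to
\[
B'=\{(a,u):u\rho_i(a,\cdot)\equiv0\}\subset B=\A_i\times[0,1].
\]
Choose a compact domain $X\subset N_i\times(i-1,i)$ with smooth boundary, containing that compact subset in its interior. Since every $\lambda_{a,\delta}$ vanishes on $\Pi$, Step 3 shows that Lemma \ref{lemma:stability} applies, with $O$ a bounded neighborhood of the images of $X$. For every small $\delta>0$ it gives a correction $h_{a,u}$, which extends smoothly by zero outside $X$. Set
\[
g_{a,u}=\Theta_a\circ\Delta_\delta\circ(G_{a,u}+h_{a,u})\quad\text{on $X$, for $a\in\A_i$}.
\]
This is a solution, since $\Theta_a\circ\Delta_\delta$ is a local diffeomorphism carrying $\ker\lambda_{a,\delta}$ to $\D$. On the rest of $N_i\times[i-1,i]$, use the same formula. There it is a reparametrization of $f_a$, by \eqref{eqn:Pi}. For $(a,y)\notin\A_i\times N_i$ we have $c_i=c_{i-1}$, and we put $g_{a,u}(y,s)=f_a(y,\delta(s+c_i))$.

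By \eqref{eqn:Pi} and the choice of the support of $\rho_i$, these formulas define a family of solutions on $N\times[i-1,i]$ satisfying \eqref{eqn:ends}. For $u=0$ it equals $f_a(y,\delta s)$. Taking the same $\delta$ for all $i$, the $m$ pieces fit together and give (1) and (2). Property (3) holds because $G_{a,u}+h_{a,u}$ is bounded independently of $\delta$. \qed

\section{Fat Distributions and their Singular Cones}\label{sec:algebra}

We say that a subset of a manifold $E$ has \emph{codimension at least $c$} if it is covered by smooth images of countably many manifolds of dimension at most $\dim E-c$. The complement of a closed subset of codimension at least $2$ in a vector space is connected and dense, so its convex hull is the whole space.

For the existence theorems we need to estimate the singular cones in families. Let $f:O\to M$ be a smooth map from an open ball $O\subset\R^k$. Let $R_j$ be the set of tuples $(\sigma,v_1,\dots,v_j)$, where $\sigma\in O$ and the $v_i$ form a basis of a regular isotropic subspace of $\D_{f(\sigma)}$. Thus $R_0=O$. Let $E_j\to R_{j-1}$ be the vector bundle with fiber $H^\Omega$, where $H=\langle v_1,\dots,v_{j-1}\rangle$, and let $S_j\subset E_j$ be the closed subset with fiber $\Sing(H)$. Then $R_j=E_j\setminus S_j$. By induction, $E_j$ and $R_j$ are manifolds and their projections to $O$ are submersions.

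\subsection{Fat Distributions of Any Corank}

\begin{lemma}\label{lemma:codim}
Let $\D$ be fat, and let $H\subset\D_x$ be regular and isotropic of dimension $j-1$. Then $\Sing(H)\subset H^\Omega$ has codimension at least $d-p(2j-1)+1$. The same bound holds for $S_j\subset E_j$. In particular, $\D$ is $k$-ample if $d>p(2k-1)$.
\end{lemma}

\begin{proof}
If $w\in\Sing(H)$, there is a unit covector $\alpha$ on $T_xM/\D_x$ such that $w$ is orthogonal to $H^\Omega$ for the symplectic form $\alpha\circ\Omega$. The symplectic orthogonal of $H^\Omega$ has dimension $p(j-1)$. So the pairs $(\alpha,w)$, with $w\in\D_x$ in this orthogonal, form a manifold of dimension $(p-1)+p(j-1)=pj-1$. Map this manifold to $H^\Omega$ by projecting $w$ orthogonally for the Riemannian metric. The image contains $\Sing(H)$, and $\dim H^\Omega=d-p(j-1)$. This gives the first bound. The construction is smooth over $R_{j-1}$, which gives the second. For $j=k$ and $d>p(2k-1)$ the codimension is at least $2$.
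\end{proof}

\begin{remark}
For $j=k+1$, the lemma shows that every regular isotropic $k$-plane is overregular when $d\ge p(2k+1)$. That part of the range of Theorem \ref{thm:C} is thus within the scope of Gromov's method. Below it, overregular planes need not exist at all. For instance, there are none when $d=4k$ and $\D$ is holomorphic contact or quaternionic contact.
\end{remark}

\subsection{Corank-$2$ Fat Distributions}
In corank $2$, we gain one unit of codimension by letting $H$ vary.

\begin{lemma}\label{lemma:codim2}
If $\D$ is fat of corank $2$ and $j\ge3$, then $S_j\subset E_j$ has codimension at least $d-4(j-1)$.
\end{lemma}

\begin{proof}
Trivialize $f^*(TM/\D)$, and write $\Omega=(\omega^1,\omega^2)$ and $\omega^2=\omega^1(\cdot,A\,\cdot)$, as in \cite[\S4]{BD}. The operator $A$ is self-adjoint for $\omega^1$, and it has no real eigenvalue since $\D$ is fat. For regular $H$, the subspace $H+AH$ is the $\omega^1$-orthogonal of $H^\Omega$, and has dimension $2\dim H$.

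Let $\dim H=j-1$ and $v\in\Sing(H)$. Then some nontrivial combination of $v$ and $Av$ lies in $H+AH$. So either $v\in H+AH$, or else $v\notin H+AH$ and $(A-t)v\in H+(A-t)H$ for some $t\in\R$. In the second case,
\[
v=x'+w,\qquad w=(A-t)^{-1}x,\qquad x,x'\in H,\qquad w\in H^\Omega\setminus(H+AH).
\]

The vectors of the first kind lie in a vector bundle of rank $2(j-1)$ over $R_{j-1}$. For the second kind, let $\mathcal Y$ be the manifold of tuples consisting of a point of $R_{j-1}$, a number $t$, and vectors $x,x'\in H$, such that $w=(A-t)^{-1}x\notin H+AH$. It has dimension $\dim R_{j-1}+2(j-1)+1$. Only the common zeros in $\mathcal Y$ of the functions $\omega^1(w,v_i)$, $i<j$, contribute to $S_j$.

We claim that at each point of $\mathcal Y$ one of these functions has nonzero differential. Since $w\notin H+AH$, there is $\xi\in H^\Omega$ with $\omega^1(w,\xi)\ne0$. Since $\dim H\ge2$, there is a nonzero linear form $l$ on $H$ with $l(x)=0$. Move each vector $y\in H$ to $y+\tau l(y)\xi$. The subspace stays isotropic, and it stays regular for small $\tau$. The data $t$, $x$ and $w$ do not move, while $\omega^1(w,v_i)$ changes by $\tau\,l(v_i)\,\omega^1(w,\xi)$. This proves the claim.

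Hence the common zeros are covered by countably many hypersurfaces of $\mathcal Y$. After orthogonal projection to $E_j$, the vectors of both kinds are therefore covered by images of manifolds of dimension $\dim R_{j-1}+2(j-1)$. The bundle $E_j$ has rank $d-2(j-1)$, and the lemma follows.
\end{proof}

\subsection{Quaternionic Contact Structures}
A corank-$3$ distribution is \emph{quaternionic contact} if, locally, the components of its curvature are $g(J_i\,\cdot,\cdot)$, where $g$ is a metric on $\D$ and $J_1,J_2,J_3$ are orthogonal complex structures with $J_1J_2J_3=-1$. The first assertion below is well known \cite{Pansu}.

\begin{lemma}\label{lemma:quat}
In a quaternionic contact structure, every isotropic subspace is regular. If $H$ is isotropic of dimension $j-1$, then $\Sing(H)=H$, and this has codimension $d-4(j-1)$ in $H^\Omega$. In particular, $\D$ is $k$-ample for every $k$.
\end{lemma}

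\begin{proof}
If $H$ is isotropic, then $H,J_1H,J_2H,J_3H$ are mutually orthogonal. So $H^\Omega=(J_1H+J_2H+J_3H)^\perp$ has codimension $3\dim H$, and $H$ is regular. Applying this to $H+\langle w\rangle$, for $w\in H^\Omega\setminus H$, gives $\Sing(H)=H$. As $4$ divides $d$, the set $H^\Omega\setminus H$ is either empty or the complement of a subspace of codimension at least $4$.
\end{proof}

\section{$h$-Principle and Existence of Horizontal Immersions}\label{sec:applications}

As in \cite{BD}, we construct formal solutions one vector at a time. In our setting the maps $R_j\to R_{j-1}$ are not known to be fibrations, so we argue by general position.

\begin{lemma}\label{lemma:formal}
Suppose that, for every smooth map $O\to M$ and every $j\le k$, the set $S_j\subset E_j$ has codimension at least $k+1$. Then every smooth map $f:\Sigma\to M$ is covered by a formal solution. If $\D$ is also $k$-ample, then every continuous map $\Sigma\to M$ can be $C^0$-approximated by solutions.
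\end{lemma}

\begin{proof}
Triangulate $\Sigma$ so that each simplex $\Delta$ lies in a coordinate ball $O$. Over $O$, formal solutions covering $f$ are the same as sections of $R_k$. Working skeleton by skeleton, it is enough to extend a section of $R_k$ from $\partial\Delta$ to $\Delta$.

Suppose that its first $j-1$ vectors have been extended to a section of $R_{j-1}$ over $\Delta$. Extend the $j$-th vector as a section of the vector bundle $E_j$. The resulting section of $E_j\to O$ misses the closed set $S_j$ near $\partial\Delta$. Now $S_j$ is covered by images of manifolds whose dimension is less than that of the fibers of the submersion $E_j\to O$. By smoothing and Sard's theorem, a small perturbation of the section, fixed on $\partial\Delta$, misses $S_j$. This extends the first $j$ vectors to a section of $R_j$, and completes the induction.

For the last statement, let $\N$ be an open neighborhood of the graph of the given continuous map, and choose a smooth map with graph in $\N$. By the first part, $\Psi_\N(\Sigma)$ is nonempty. By Theorem \ref{thm:ample}, so is $\Phi_\N(\Sigma)$.
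\end{proof}

\subsection{Horizontal Immersions into Fat Distributions}

\begin{theorem}\label{thm:fat}
Let $\D$ be fat of corank $p$. If $d>p(2k-1)$, then $\relHor$ satisfies the $C^0$-dense parametric $h$-principle. If $d\ge p(2k-1)+k$, then every continuous map $\Sigma\to M$ can be $C^0$-approximated by regular horizontal immersions.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{lemma:codim} and Theorem \ref{thm:ample}. The second follows from Lemmas \ref{lemma:codim} and \ref{lemma:formal}.
\end{proof}

\begin{theorem}\label{thm:corank2}
Let $\D$ be fat of corank $2$, with $d\ge5k-3$. Then every continuous map $\Sigma\to M$ can be $C^0$-approximated by regular horizontal immersions.
\end{theorem}

\begin{proof}
Since $d>4k-4$ and $4$ divides $d$, we have $d\ge4k$. So $\D$ is $k$-ample. If $k\le2$, then $d\ge4k\ge5k-2$, and Theorem \ref{thm:fat} applies. Suppose that $k\ge3$. For $j<k$, Lemma \ref{lemma:codim} shows that $S_j$ has codimension at least $d-4k+7>k$. By Lemma \ref{lemma:codim2}, $S_k$ has codimension at least $d-4k+4>k$. Now apply Lemma \ref{lemma:formal}.
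\end{proof}

This proves Theorems \ref{thm:A} and \ref{thm:C}.

\subsection{Horizontal Immersions into Quaternionic Contact Manifolds}

\begin{theorem}\label{thm:quat}
For a quaternionic contact structure, the solutions of $\relHor$ are all the horizontal immersions, and $\relHor$ satisfies the $C^0$-dense parametric $h$-principle. If $d\ge5k-3$, then every continuous map $\Sigma\to M$ can be $C^0$-approximated by horizontal immersions.
\end{theorem}

\begin{proof}
Combine Lemma \ref{lemma:quat} with Theorem \ref{thm:ample}. If $d\ge5k-3$ and $j\le k$, then $S_j$ is a subbundle of $E_j$ of corank $d-4(j-1)>k$, so Lemma \ref{lemma:formal} applies.
\end{proof}

Given vector spaces $D,Q$ and a form $\Omega:\Lambda^2D\to Q$, the \emph{flat model} of $\Omega$ is the distribution $\ker\big(dz+\frac12\Omega(x,dx)\big)$ on $D\times Q$. The projection to $D$ identifies its fibers with $D$ and its curvature with $\Omega$. The quaternionic Heisenberg group of dimension $4k+3$ is the flat model of the imaginary part of the standard Hermitian product on $\mathbb H^k$.

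\begin{corr}
A $k$-manifold $\Sigma$ has a horizontal immersion into the quaternionic Heisenberg group of dimension $4k+3$ if and only if the quaternionic bundle $T\Sigma\otimes_\R\mathbb H$ is trivial.
\end{corr}

\begin{proof}
A real subspace of $\mathbb H^k$ is isotropic precisely when the Hermitian product is real on it. So a formal solution extends to an isomorphism $T\Sigma\otimes\mathbb H\to\Sigma\times\mathbb H^k$. Conversely, a trivialization can be made unitary for the Hermitian extension of a Riemannian metric on $\Sigma$. Its restriction to $T\Sigma$ is then a formal solution, and Theorem \ref{thm:quat} applies.
\end{proof}

\subsection{Optimality of the Bounds in Corank $2$}
Identify $\R^2$ with $\C$, and write $\varpi$ for the standard complex symplectic form on any $\C^{2n}$. It has real coefficients, so $\varpi(\bar x,\bar y)=\overline{\varpi(x,y)}$.

\begin{theorem}\label{thm:counter}
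Let $d$ be a multiple of $4$ with $3k\le d<4k$. There is a corank-$2$ fat distribution on $\R^{d+2}$ for which $\relHor$ has a formal solution on $T^k$, but has no solution on any closed $k$-manifold.
\end{theorem}

\begin{proof}
Put $r=d-3k\ge0$ and $q=4k-d>0$. Then $k=q+r$, $d=3q+4r$, and $4$ divides $q$. Let $U=\C^{q/2}$, and define
\begin{align*}
D_1&=U\oplus U\oplus\C^{2r},&\Omega_1&=(-2\varpi)\oplus(-\varpi)\oplus\varpi,\\
D_2&=U,&\Omega_2&=2\varpi+\overline\varpi .
\end{align*}
Consider the flat model of $\Omega=\Omega_1\oplus\Omega_2$ on the space $D=D_1\oplus D_2$, which has real dimension $d$. The form $\Omega_1$ is complex symplectic, and the components of $\Omega_2$ are $3\operatorname{Re}\varpi$ and $\operatorname{Im}\varpi$. So every nontrivial real combination of the components of $\Omega$ is nondegenerate on both summands, and the distribution is fat.

\smallskip\noindent\textit{A formal solution.}
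Let $L\subset\C^{2r}$ be the real span of a basis of a complex Lagrangian subspace, and put
\[
V_0=\{(x,\bar x,l;\,x)\ :\ x\in U,\ l\in L\}\subset D_1\oplus D_2 .
\]
This has real dimension $q+r=k$. It is isotropic, since $\Omega$ pulls back to $-2\varpi-\overline\varpi+(2\varpi+\overline\varpi)=0$. A real basis of $V_0$ projects to vectors of $D_1$ which are linearly independent over $\C$. As $\Omega_1$ is complex symplectic, the map $D_1\to\hom_\R(V_0,\C)$ induced by $\Omega$ is already onto. So $V_0$ is regular. A trivialization of the tangent bundle of $T^k$, followed by an isomorphism $\R^k\to V_0$, is a formal solution over a constant map.

\smallskip\noindent\textit{The obstruction.}
Let $V\subset D$ be any regular isotropic $k$-plane, and put $V_1=V\cap D_1$. For $x\in D_1$ we have $\Omega(\cdot,ix)=i\,\Omega(\cdot,x)$ on all of $D$. This has two consequences. First, $iV_1\subset V^\Omega$. Second, $V\cap iV_1=0$: if $x\ne0$ in $D_1$ and $ix$ both belonged to $V$, then regularity would allow us to prescribe $\Omega(\xi,x)$ and $\Omega(\xi,ix)$ independently. Therefore
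\[
k+\dim V_1\le\dim V^\Omega=d-2k=k+r .
\]
So the projection $V\to D_2$, whose kernel is $V_1$, has rank at least $k-r=q=\dim_\R D_2$. It is thus onto.

It follows that every regular horizontal immersion of a $k$-manifold, composed with the projection $D\times\C\to D_2$, is a submersion into $\R^q$. Since $q>0$, the manifold cannot be closed.
\end{proof}

The flat model of $\varpi$ on $\C^{2n}$ is the standard holomorphic contact structure, of real rank $4n$. The following characteristic class computation completes the proof of Theorem \ref{thm:B}.

\begin{prop}\label{prop:chern}
Let $l=\lfloor k/4\rfloor$ and $\Sigma=(\C P^2)^l\times T^{k-4l}$. If $\Sigma$ has a formal solution in the standard holomorphic contact structure of real rank $4n$, then $4n\ge5k-3$.
\end{prop}

\begin{proof}
As in the previous proof, a regular subspace $V\subset\C^{2n}$ satisfies $V\cap iV=0$. So a formal solution embeds $F=T\Sigma\otimes\C$ as a complex isotropic subbundle of $\Sigma\times\C^{2n}$. The complex bundle $E=F^\varpi/F$ has rank $2(n-k)$, and $F\oplus F^*\oplus E$ is trivial. Let $x_1,\dots,x_l$ be the generators of the second cohomology of the factors $\C P^2$. Then
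\[
c(F)=c(F^*)=\prod_i(1-3x_i^2),\qquad\text{so}\qquad c(E)=\prod_i(1+6x_i^2).
\]
Hence $c_{2l}(E)\ne0$, which forces $n-k\ge l$. Thus $4n\ge4k+4l\ge5k-3$.
\end{proof}

\subsection{An Application in Symplectic Geometry}
Exact immersions isotropic for several symplectic forms are obtained in \cite[\S5]{BD} for pairs of degree $2$ and for quaternionic triples. The same passage from horizontal immersions now needs no algebraic identity between the forms.

\begin{corr}
Let $\mu^1,\dots,\mu^p$ be $1$-forms on a manifold $Y$ such that every nontrivial real linear combination of the $d\mu^i$ is symplectic. Suppose that $\dim Y\ge p(2k-1)+k$, or that $p=2$ and $\dim Y\ge5k-3$. Then every continuous map $\Sigma\to Y$ can be $C^0$-approximated by immersions $f$ for which all the forms $f^*\mu^i$ are exact.
\end{corr}

\begin{proof}
The common kernel of the forms $dz_i-\mu^i$ on $Y\times\R^p$ is a fat distribution which projects isomorphically to $TY$. A horizontal immersion $(f,z_1,\dots,z_p)$ therefore gives an immersion $f$ with $f^*\mu^i=dz_i$. Apply Theorem \ref{thm:fat} or Theorem \ref{thm:corank2}.
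\end{proof}

\end{document}
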